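\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\CE}{\mathrm C^*}
\newcommand{\U}{\mathrm U}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Obs}{Obs}

\begin{document}

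\title{Chern--Simons factorization algebras and closed braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Costello, Francis, and Gwilliam that the factorization homology trace for perturbative Chern--Simons theory equals the Reshetikhin--Turaev invariant.
On a closed braid, excision shows that their invariant is a trace of the braiding.
Two isotopies of cables of the unknot then determine this trace.
The proof does not use the Tangle Hypothesis, beta factorization homology, Koszul duality, or a defect theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Witten \cite{Wit} argued that the expected values of Wilson loops in Chern--Simons theory are knot polynomials, and Reshetikhin and Turaev \cite{RT} constructed such polynomials from quantum groups.
Costello, Francis, and Gwilliam \cite{CFG} recently gave a perturbative comparison of the two.
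They replace the path integral by factorization homology, with coefficients in the $\cE_3$-algebra of local observables, and the Wilson loop by the trace of a perfect module.
Here we give a simpler proof of their main theorem.

\subsection{The central result}

Let $A$ be an $\cE_3$-algebra.
A perfect $A$-module $V$ has a trace $\tr(V)$ in the Hochschild homology of $A$, which is the factorization homology of a solid torus.
Given a framed link $K$, place this class on a tube around each component and push it forward to $\int_{\RR^3}A\simeq A$.
The result is written $\int_{K\subset\RR^3}\tr(V)$.

Let $k=\CC[\![\hbar]\!]$ and let $\g=\bigoplus\g_i$ be a complex semisimple Lie algebra with simple factors $\g_i$.
The inverses $t_i$ of the standard pairings on the $\g_i$ form a basis of $(\g\otimes\g)^\g=(\Sym^2\g)^\g$.
For $t=\sum h_it_i$ with $h_i\in\hbar k$, let $\U_t\g$ be the completed tensor product of the Drinfeld--Jimbo algebras $\U_{h_i}\g_i$.
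The quantum group $\U_\hbar\g$ attached to a pairing $\lambda$ is the case $t=\hbar\lambda^{-1}$.
A finite-dimensional representation means one that is free of finite rank over~$k$.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{CFG}}]
\label{thm: central}
Let $\lambda$ be a nondegenerate invariant pairing on~$\g$.
\begin{enumerate}
\item Chern--Simons theory for $(\g,\lambda)$ on $\RR^3$ has BV quantizations. The observables of each form a filtered $\cE_3$-algebra $\cA^\lambda$.
\item Each quantization determines a parameter $t=\hbar\lambda^{-1}+O(\hbar^2)$, and the finite-dimensional representations of $\U_t\g$ embed as a full braided subcategory of the homotopy category of perfect $\cA^\lambda$-modules. The quantization can be chosen so that $\U_t\g=\U_\hbar\g$.
\item For every such representation $V$ and every framed link $K\subset\RR^3$,
\[
\int_{K\subset\RR^3}\tr(V)=Z_V(K\subset\RR^3)
\]
in $H^0(\cA^\lambda)=k$, where $Z_V$ is the Reshetikhin--Turaev invariant.
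\end{enumerate}
\end{thm}

\begin{rmk}
The parameter $t$ must depend on the quantization, since one can always reparametrize $\hbar$; the same freedom is noted in \cite{CFG}.
The sign of its leading term is a convention, which we fix in Section~\ref{sec: level}.
\end{rmk}

\subsection{The appearance of closed braids}

The proof of (3) in \cite{CFG} builds a functor on all tangles from the Tangle Hypothesis \cite{AF.tangle}.
It evaluates that functor on links by beta factorization homology, a theory described there as still in development.
The modules in (2) are obtained through filtered Koszul duality \cite{CosYang} and a comparison of deformation problems, and Wilson lines are realized by quantizing a fermionic defect.

Our starting point is that cups and caps never have to be evaluated.
Every link is a closed braid inside a fixed unknotted solid torus.
A braid is a path of algebra maps $A^{\otimes n}\to A$, so excision computes the class of its closure in Hochschild homology.
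The unknotted torus then contributes an unknown trace $\tau$ on the category of modules.
One cable of the unknot is an unlink, and another is again the unknot.
These two isotopies say that the leading error in $\tau$ is a derivation of the character ring that is invariant under $x\mapsto x^2$.
Such a derivation is zero.

The modules themselves are constructed directly from Whitehead's lemmas.
From field theory we use only the existence of a quantization and of its observables \cite{CosBook,CG2}, as \cite{CFG} does.
No result of \cite{CFG} is used.
We do not reprove their further results on arbitrary $\cE_3$-algebras or on defects.

\subsection{Earlier work}

The statement, the invariant, and the plan of passing from observables to a braided deformation of $\Rep(\g)$ are due to \cite{CFG}.
Markarian \cite{Mar} had earlier defined Wilson loop invariants by factorization homology and studied the unknot.
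For configuration space integrals, a comparison with the Kontsevich integral is due to Poirier and Lescop \cite{Poi,Les}.

Link invariants as traces on braids go back to Jones \cite{Jon}.
The idea of determining the unknot from its own connected cable is taken from Bar-Natan, Le, and Thurston \cite{BLT}, and the role of Adams operations in cabling from Rosso and Jones \cite{RJ}.
Our twisted traces are the bicategorical traces of \cite{PS}, and the first step of Proposition~\ref{prp: braid} is an instance of the unwinding in \cite{MP}.
Lemma~\ref{lmm: lift} adapts the lifting argument of \cite{ADS}.
Proposition~\ref{prp: drinfeld} is Drinfeld's uniqueness theorem \cite{DriQHA,DriGal}, and we follow his method; see \cite[\S7.22]{EGNO} for the cohomology involved and \cite{Chen} for a derived version.

\subsection{Outline and conventions}

Section~\ref{sec: braids} computes the factorization homology of a closed braid.
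Section~\ref{sec: modules} constructs modules over any filtered deformation of $\CE(\g)$.
Section~\ref{sec: trace} proves the equality of link invariants for any such deformation.
Section~\ref{sec: CS} applies this to Chern--Simons theory and computes~$t$.

We work in the $\infty$-category $\cV$ of $k$-modules in complete $\ZZ$-filtered cochain complexes, where $\hbar$ has weight~$2$.
The functor $\gr$ detects equivalences and commutes with limits, colimits, tensor products, and internal Homs \cite{GwiPav}.
We call $X$ \emph{nonnegative} if $\gr^pX=0$ for $p<0$.
We write $X(j)$ for $X$ with its weights raised by $j$, and $X/\hbar=\CC\otimes_kX$ for the cofiber of $\hbar\colon X(2)\to X$.
By induction on weight, a map of nonnegative objects is an equivalence if it is one modulo~$\hbar$.
Finally, $H^0(X)$ means $H^0(F^0X)$.

\section{Closed braids and factorization homology}
\label{sec: braids}

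In this section $A$ is any $\cE_3$-algebra in $\cV$.
We reduce framed links to closed braids, recall traces, and then compute the class of a closed braid.

\subsection{Framed links}

Let $N=\RR^2\times S^1$ with its product framing.
A \emph{framed embedding} of framed $3$-manifolds is an open embedding together with a homotopy from its derivative, viewed as a map to $\mathrm{GL}_3(\RR)$, to the constant map at the identity.
As in \cite{CFG}, a \emph{framed link} is a framed embedding into $\RR^3$ of a disjoint union of copies of~$N$.
It has an underlying oriented ribbon link.

\begin{lmm}
\label{lmm: framing}
Two framed links are isotopic if their ribbon links are.
If only their oriented links are isotopic, then the self-linking numbers of corresponding components differ by even integers.
\end{lmm}

\begin{proof}
For the first claim we may assume that the embeddings agree.
On each component the classes of homotopies form a torsor over $\pi_1\mathrm{Map}(S^1,\mathrm{SO}(3))=\ZZ/2$.
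The generator is realized by the isotopy that rotates the tube once about its core.
For the second claim, the derivative along a component must be a nullhomotopic loop, and adding one twist changes its class in $\pi_1\mathrm{SO}(3)=\ZZ/2$.
\end{proof}

Along a round circle with self-linking $0$, the derivative makes one full rotation.
Hence for each odd $n$ there is a framed unknot $u_n\colon N\to\RR^3$ with self-linking~$n$.
The double twist of $N$ is a framed self-equivalence $\omega$, and precomposing with it raises self-linking by~$2$.
We take $\omega$ and its homotopy to be trivial near a base point of~$S^1$.

Represent a braid $\beta$ by a path of configurations of little disks in $\RR^2$, constant near its ends.
Its closure is an embedding $\hat\beta\colon\coprod N\to N$.
The disks do not rotate, so the derivative is triangular with positive diagonal and $\hat\beta$ is canonically framed.
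Set
\[
K_\beta=u_1\circ\hat\beta .
\]
This ribbon link is the blackboard closure of $\beta$ with one full twist inserted in the whole bundle of ribbons.
Equivalently, it is the closure of $\beta\Delta^2$, where $\Delta^2$ is the full twist braid, with one more twist on each strand.

Every oriented link is a closed braid \cite{Ale}, so it underlies some $K_\beta$.
By Lemma~\ref{lmm: framing},
\begin{equation}
\label{eqn: alexander}
\text{every framed link arises from some $K_\beta$ by applying powers of $\omega$ to components.}
\end{equation}
Let $\sigma$ be the positive generator of the braid group on two strands.
Then $K_{\sigma^j}$ is the closure of $\sigma^{j+2}$ with a twist on each strand, so there are isotopies
\begin{equation}
\label{eqn: cables}
K_{\sigma^{-2}}\simeq u_1\sqcup u_1\ \text{(a split union)},\qquad
K_{\sigma^{-3}}\simeq u_1,\qquad
K_{\sigma^{-1}}\simeq u_3 .
\end{equation}

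\subsection{Traces}

Let $B$ be an algebra in $\cV$, let $M$ be a left $B$-module, and put $M^\vee=\Hom_B(M,B)$.
We call $M$ \emph{perfect} if $M^\vee\otimes_BM\to\Hom_B(M,M)$ is an equivalence.
In that case the evaluation $\epsilon\colon M\otimes M^\vee\to B$ has a coevaluation $\eta\colon k\to M^\vee\otimes_BM$, and they satisfy the triangle identities.

For a bimodule $Q$, write $\HH(B;Q)=B\otimes_{B\otimes B^{\rm op}}Q$.
The \emph{trace} of a module map $\phi\colon M\to Q\otimes_BM$ is the composite
\[
k\xrightarrow{\ \eta\ }M^\vee\otimes_BM\xrightarrow{\ \phi\ }M^\vee\otimes_BQ\otimes_BM
\simeq\HH(B;Q\otimes_BM\otimes M^\vee)\xrightarrow{\ \epsilon\ }\HH(B;Q).
\]
For $Q=B$ this is the Hattori--Stallings trace.
It is $k$-linear and satisfies $\tr(fg)=\tr(gf)$.
We set $\tr(M)=\tr(\id_M)$.

Factorization homology is a symmetric monoidal functor of framed $3$-manifolds and framed embeddings, and it satisfies excision \cite[\S3]{AF}.
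We use excision in the following form.
Suppose that cutting $Y$ along a collar $Y_0\times\RR$ leaves $Y'$.
Then $B=\int_{Y_0\times\RR}A$ is an algebra, $Q=\int_{Y'}A$ is a $B$-bimodule, and $\int_YA\simeq\HH(B;Q)$.
This equivalence is natural for framed embeddings that respect the cut and are products on the collar.
In particular $\int_NA\simeq\HH(A;A)$.

\begin{dfn}
For a framed link $K$ with components labeled by perfect $A$-modules $L_1,\dots,L_r$, set
\[
\langle K\rangle=K_*\bigl(\tr(L_1)\otimes\cdots\otimes\tr(L_r)\bigr)\in H^0(A).
\]
When every label is $V$, this is $\int_{K\subset\RR^3}\tr(V)$.
\end{dfn}

By functoriality, $\langle K\rangle$ is an isotopy invariant and is multiplicative on split unions.
It is additive in each label.

\subsection{The class of a closed braid}

Regard $A$ as an algebra using the last coordinate of $\RR^2\times\RR$.
A configuration $e$ of $n$ little disks in $\RR^2$ gives an algebra map $\mu_e\colon A^{\otimes n}\to A$.
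The $\cE_2$-monoidal structure on left $A$-modules \cite[\S\S4.8.5, 5.1.2]{LurHA} is extension of scalars along these maps:
\[
M_1\otimes_A\cdots\otimes_AM_n=(\mu_e)_!(M_1\otimes\cdots\otimes M_n).
\]
The homotopy category is therefore braided, and a braid acts by transport along the corresponding path of configurations.

\begin{prp}
\label{prp: braid}
\begin{enumerate}
\item[(a)] Label the components of $\hat\beta$ by perfect modules, and let $M_i$ be the label of the $i$th strand.
Then $\hat\beta_*$ sends the tensor product of the traces of the labels to the trace of the automorphism $\beta$ of $M_1\otimes_A\cdots\otimes_AM_n$.
\item[(b)] If $M$ is perfect, then $\omega_*\tr(M)=\tr(f)$ for some endomorphism $f$ of~$M$.
\end{enumerate}
\end{prp}

\begin{proof}
Cut the source and target of $\hat\beta$ over the base point of $S^1$.
The source becomes $n$ straight tubes.
Its factorization homology is thus $\HH(B;Q)$, where $B=A^{\otimes n}$ and $Q$ is $B$ with its right action permuted by $\beta$.
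By naturality of excision, $\hat\beta_*$ is induced by the algebra map $\mu\colon B\to A$ at the cut and the bimodule map $\nu\colon Q\to A$ of the open braid.
Put $M=M_1\otimes\cdots\otimes M_n$.
Labels are constant along components, so there is a canonical isomorphism $\phi\colon M\to Q\otimes_BM$.

First, $\tr(\phi)$ is the tensor product of the traces of the labels.
Indeed, it is obtained by placing $\eta$ on each strand and applying $\epsilon$ wherever a component crosses the cut.
By the triangle identity, two copies of $\eta$ joined by an $\epsilon$ merge into one $\eta$.
After merging, each component carries one $\eta$ and one $\epsilon$, which is the trace of its label.

Second, $\hat\beta_*\tr(\phi)=\tr(f)$, where $f$ is the endomorphism of $\mu_!M=A\otimes_BM$ that extends
\[
M\xrightarrow{\ \phi\ }Q\otimes_BM\xrightarrow{\ \nu\ }A\otimes_BM
\]
$A$-linearly.
This holds because the dual of $\mu_!M$ is $M^\vee\otimes_BA$, with $\eta$ and $\epsilon$ obtained from those of $M$ by extension of scalars.

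Third, $f$ is the action of $\beta$.
Let $\mu_s$, for $0\le s\le1$, be the algebra maps along the path of configurations.
Stopping the path at time $s$ gives a continuous family of embeddings of $n$ tubes.
These give bimodule maps $B\to A$, where $B$ acts on $A$ through $\mu_0$ on the left and $\mu_s$ on the right.
As above we obtain a continuous family of module maps $f_s\colon(\mu_0)_!M\to(\mu_s)_!M$.
Since $f_0$ is the identity, $f_1$ is transport along the path.
Composing with the relabeling of the disks gives $f$.
This proves~(a).

The first two steps apply unchanged to $\omega$, with $n=1$, and they prove~(b).
\end{proof}

\section{Filtered deformations and their modules}
\label{sec: modules}

Filter the Chevalley--Eilenberg algebra $A_0=\CE(\g)$ by giving $\g^*$ weight~$1$.
For $V$ in the category $\Rep(\g)$ of finite-dimensional representations, let $P_V=\CE(\g,V)$, with $V$ in weight~$0$.

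\begin{dfn}
A \emph{filtered deformation} of $\CE(\g)$ is a nonnegative $\cE_3$-algebra $A$ in $\cV$ with an equivalence $A/\hbar\simeq A_0$ of filtered $\cE_3$-algebras.
A \emph{braided deformation} of $\Rep(\g)$ is an additive $k$-linear braided category $\cC$, whose Hom modules are free of finite rank, with a braided equivalence $\cC/\hbar\simeq\Rep(\g)$.
\end{dfn}

The goal of this section is to pass from the first kind of deformation to the second.

\begin{prp}
\label{prp: modules}
Let $A$ be a filtered deformation of $\CE(\g)$.
In the homotopy category of left $A$-modules, let $\cC_A$ be the full subcategory of nonnegative modules $M$ with $M/\hbar\simeq P_V$ for some $V$.
Then the objects of $\cC_A$ are perfect, and $\cC_A$ is a braided deformation of $\Rep(\g)$.
In particular $H^0(A)=k$.
\end{prp}

We begin with the classical case.
The module $\gr P_V$ is free on $V$ over $\gr A_0$.
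Passing to $\gr$ therefore shows that the natural maps
\begin{equation}
\label{eqn: classical}
P_V\otimes_{A_0}P_{V'}\to P_{V\otimes V'},\qquad
P_{\Hom(V,V')}\to\Hom_{A_0}(P_V,P_{V'})
\end{equation}
are equivalences.
Hence $V\mapsto P_V$ is symmetric monoidal and fully faithful, and
\[
\Ext^i_{A_0}(P_V,P_{V'}(j))=H^i(\g,\Hom(V,V'))\qquad\text{for }j\ge0 .
\]
By Whitehead's lemmas, these groups vanish for $i=1,2$.

\begin{lmm}
\label{lmm: lift}
Each $P=P_V$ is the reduction of a nonnegative $A$-module.
\end{lmm}

\begin{proof}
Regard $P$ as an $A$-module.
We construct nonnegative $A$-modules $\cdots\to M_2\to M_1=P$ such that the adjoint map of $A_0$-modules $M_n/\hbar\to P$ has fiber $P(2n)[1]$.
For $n=1$ this holds because the multiplication $\CC\otimes_k\CC\to\CC$ has fiber $\CC(2)[1]$.

Given $M_n$, the sequence $P(2n)[1]\to M_n/\hbar\to P$ splits, since it is classified by an element of $\Ext^2_{A_0}(P,P(2n))=0$.
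Choose a retraction $r\colon M_n/\hbar\to P(2n)[1]$.
Let $M_{n+1}$ be the fiber of its adjoint $r'\colon M_n\to P(2n)[1]$.
The map $r$ factors as
\[
M_n/\hbar\xrightarrow{\ r'/\hbar\ }(P/\hbar)(2n)[1]\longrightarrow P(2n)[1].
\]
The first map has fiber $M_{n+1}/\hbar$, the composite has fiber $P$, and the second map has fiber $P(2n+2)[2]$ by the case $n=1$.
By the octahedral axiom, $M_{n+1}/\hbar\to P$ has fiber $P(2n+2)[1]$, as required.

The map $M_{n+1}\to M_n$ is an equivalence in weights below $2n$, and so is $M_n/\hbar\to P$.
Thus $M=\lim M_n$ satisfies $M/\hbar\simeq P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp: modules}]
Let $M$ and $M'$ be objects of $\cC_A$ with reductions $P_V$ and $P_{V'}$.
Then $\gr^0M=V$.
The induced map $\gr A\otimes_\CC V\to\gr M$ is an equivalence modulo $\hbar$, so it is an equivalence.
Checking on $\gr$, we see that $M$ is perfect and that $\Hom_A(M,M')$ is nonnegative.

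Let $X$ be the underlying complex of $\Hom_A(M,M')$.
It is $\hbar$-complete, because $\hbar$ raises a complete filtration.
By \eqref{eqn: classical}, $X/\hbar\simeq\CE(\g,\Hom(V,V'))$.
This has finite-dimensional cohomology, so $X$ is equivalent to a complex of finite free $k$-modules whose differential vanishes modulo $\hbar$.
The terms in degrees $\pm1$ are zero, since $X/\hbar$ has no cohomology there.
Hence $H^0(X)$ is free of finite rank and reduces to $\Hom_\g(V,V')$.

Reduction modulo $\hbar$ is extension of scalars along a map of $\cE_3$-algebras, so it is braided.
By \eqref{eqn: classical}, $\cC_A$ is then closed under tensor products, and $\cC_A/\hbar\to\Rep(\g)$ is a fully faithful braided functor.
It is essentially surjective by Lemma~\ref{lmm: lift}.
\end{proof}

\section{The quantum group and its trace}
\label{sec: trace}

This section proves the equality of link invariants, with no reference to field theory.

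\begin{thm}
\label{thm: algebraic}
Let $A$ be a filtered deformation of $\CE(\g)$.
For a unique $t$ there is an equivalence of braided deformations $\cC_A\simeq\Rep(\U_t\g)$.
Under it, $\langle K\rangle=Z(K)$ for every framed link $K$ labeled by objects of~$\cC_A$.
\end{thm}

The proof has three steps:
\begin{itemize}
\item identify the braided category (Proposition~\ref{prp: drinfeld});
\item show that the isotopies \eqref{eqn: cables} allow at most one trace on it (Lemma~\ref{lmm: unique});
\item apply Proposition~\ref{prp: braid}.
\end{itemize}

\subsection{Recollections}

In a braided deformation, a morphism that is invertible modulo $\hbar$ is invertible.
So every object is a direct sum of lifts of irreducible representations, which we call \emph{simple}.
Each simple object has endomorphism ring $k$, and there are no nonzero maps between nonisomorphic ones.

We use the following standard facts about quantum groups \cite{CP,Kas,RT}.
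\begin{itemize}
\item The category $\Rep(\U_h\g_i)$ is a ribbon category and a braided deformation of $\Rep(\g_i)$ over $\CC[\![h]\!]$. Its braiding satisfies $c^2=1+ht_i+O(h^2)$.
\item On a simple object $V$ of $\Rep(\U_t\g)$, the twist is $\theta_V=\exp(C_V(t)/2)$, where $C_V(t)$ is the scalar by which the Casimir element of $t$ acts on $V/\hbar$. Also $\dim_qV\equiv\dim V$ modulo~$\hbar$.
\item The invariant $Z$ of labeled ribbon links is additive in each label and multiplicative on split unions. A positive twist acts by $\theta$, and the blackboard closure of a braid gives its quantum trace.
\end{itemize}
In particular,
\begin{equation}
\label{eqn: RT}
Z(K_\beta)=\tr_q(\theta\circ\beta),
\end{equation}
where $\theta$ is the twist of the tensor product of the labels of the strands.

\subsection{The braided category}

\begin{prp}[Drinfeld]
\label{prp: drinfeld}
Every braided deformation of $\Rep(\g)$ is equivalent to $\Rep(\U_t\g)$ for some~$t$.
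\end{prp}

We include the proof because we need the statement for categories, whereas Drinfeld states it for quasi-Hopf algebras.

\begin{proof}
Let $G$ be the simply connected group of $\g$.
The natural endomorphisms of the $n$-fold tensor product functor on $\Rep(\g)$ form the algebra $E^n=(\cO(G^n)^*)^G$.
Choose lifts of the irreducibles and of the decompositions of their tensor products.
This identifies a braided deformation with $\Rep(\g)[\![\hbar]\!]$, with the usual tensor product, an associator $\Phi\in1+\hbar E^3[\![\hbar]\!]$, and a braiding given by $R\in1+\hbar E^2[\![\hbar]\!]$.
Other choices twist $(\Phi,R)$ by an element of $1+\hbar E^2[\![\hbar]\!]$.
Making these choices once for each $\U_h\g_i$ gives pairs $(\Phi_t,R_t)$ that are power series in the $h_i$, with $R_t^{21}R_t=1+t$ to first order.

Suppose that $(\Phi,R)\equiv(\Phi_t,R_t)$ modulo $\hbar^m$; this holds for $m=1$ and $t=0$.
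Let $(\phi,r)$ be the coefficient of $\hbar^m$ in the difference.
The pentagon and hexagon axioms give
\begin{align*}
d\phi&=0,\\
r^{12,3}-r^{13}-r^{23}&=\phi^{312}-\phi^{132}+\phi^{123},\\
r^{1,23}-r^{13}-r^{12}&=-\phi^{231}+\phi^{213}-\phi^{123}.
\end{align*}
Here $d$ is dual to the differential of the bar complex for $\mathrm{Tor}^{\cO(G)}(\CC,\CC)$, where $\CC$ is the residue field at the identity.
The left side of the second line is symmetric in $1$ and $2$.
Antisymmetrizing that line gives $3\,\mathrm{Alt}(\phi)=0$.
Since $G$ is smooth, $\mathrm{Tor}_3=\Lambda^3\g^*$ is spanned by antisymmetrized tensors.
So $\phi$ vanishes on all cycles and is a coboundary $df$.
Averaging over $G$, we may take $f\in E^2$.

A twist by $1\pm\hbar^mf$ makes $\phi=0$ and does not change $r+r^{21}$.
The last two equations then say that $r$ is primitive in each variable.
Thus $r$ lies in $(\g\otimes\g)^\g$, and in particular it is symmetric.

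It follows that $t'=t+\hbar^m(r+r^{21})$ is again a parameter.
Run the same argument with $t'$ in place of $t$.
Now $r+r^{21}=0$, so after the twist both $\phi$ and $r$ vanish, and the pairs agree modulo $\hbar^{m+1}$.
The successive twists and parameters converge $\hbar$-adically.
\end{proof}

\subsection{Uniqueness of the trace}

A \emph{trace} on a braided deformation $\cC$ is a family of $k$-linear maps $\tau\colon\End(X)\to k$ with $\tau(fg)=\tau(gf)$ for all $f\colon X\to Y$ and $g\colon Y\to X$.
Write $\tau(X)=\tau(\id_X)$.
A trace is determined by these values on simple objects.

\begin{lmm}
\label{lmm: unique}
There is at most one trace on $\cC$ such that, for all $X$ and $Y$,
\[
\tau(X)\equiv\dim X \pmod\hbar,\qquad
\tau\bigl((c_{Y,X}c_{X,Y})^{-1}\bigr)=\tau(X)\tau(Y),\qquad
\tau(c_{X,X}^{-3})=\tau(X).
\]
\end{lmm}

\begin{proof}
Suppose there are two.
Divide their difference by the largest possible power of $\hbar$, which is positive by the first condition, and reduce modulo $\hbar$.
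We obtain a nonzero trace $\delta$ on $\Rep(\g)$.
View it as a linear function on the character ring $\CC[T]^W$, where $T\subset G$ is a maximal torus and $W$ is the Weyl group.

Modulo $\hbar$ the braiding is the flip.
The second condition therefore gives
\[
\delta(fg)=\delta(f)\,g(1)+f(1)\,\delta(g).
\]
So $\delta$ kills the constants and $J^2$, where $J\subset\CC[T]^W$ is the ideal of functions vanishing at~$1$.
The third condition gives $\delta(\Sym^2X)-\delta(\Lambda^2X)=\delta(X)$.
This says that $\delta\circ\psi=\delta$, where $(\psi f)(x)=f(x^2)$.

The ideal $J\,\CC[T]$ vanishes only at $1$, so it contains every function that vanishes there to some fixed order $p$.
Averaging over $W$ shows that an invariant function vanishing to order $2p$ lies in $J^2$.
Now $\psi$ multiplies the degree $j$ Taylor term of $f\circ\exp$ by $2^j$.
Hence for $f\in J$,
\[
\prod_{j=1}^{2p-1}(\psi-2^j)\,f\in J^2,
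\qquad\text{and so}\qquad
\prod_{j=1}^{2p-1}(1-2^j)\,\delta(f)=0 .
\]
Thus $\delta=0$, a contradiction.
\end{proof}

\subsection{The link invariants}

\begin{proof}[Proof of Theorem~\ref{thm: algebraic}]
By Propositions~\ref{prp: modules} and~\ref{prp: drinfeld}, we may identify $\cC_A$ with some $\Rep(\U_t\g)$.
Consider the two traces
\[
\tau(f)=(u_1)_*\tr(f),\qquad\tau'(f)=\tr_q(\theta\circ f).
\]
Proposition~\ref{prp: braid}(a) and \eqref{eqn: RT} give $\langle K_\beta\rangle=\tau(\beta)$ and $Z(K_\beta)=\tau'(\beta)$.
By the first two isotopies in \eqref{eqn: cables}, both traces satisfy the last two conditions of Lemma~\ref{lmm: unique}.

The first condition is clear for $\tau'$.
For $\tau$, apply $\gr^0$.
On nonnegative objects this functor is symmetric monoidal and preserves colimits, so it commutes with factorization homology and traces.
It sends $A$ to $\CC$ and a lift of $P_V$ to $V$, whose trace is $\dim V$.

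Therefore $\tau=\tau'$, and $\langle K_\beta\rangle=Z(K_\beta)$ for every braid and every labeling.

It remains to change framings.
By additivity we may assume the labels are simple.
For a simple label $V$, Proposition~\ref{prp: braid}(b) gives $\omega_*\tr(V)=\vartheta\tr(V)$ for some $\vartheta\in k$.
Hence $\langle u_3\rangle=\vartheta\langle u_1\rangle$.
By \eqref{eqn: cables}, both unknots are of the form $K_\beta$, so
\begin{equation}
\label{eqn: unknots}
\langle u_1\rangle=\theta_V\dim_qV,\qquad\langle u_3\rangle=\theta_V^3\dim_qV .
\end{equation}
Thus $\vartheta=\theta_V^2$.
Applying $\omega^{\pm1}$ to a component labeled $V$ therefore multiplies both $\langle K\rangle$ and $Z(K)$ by $\theta_V^{\pm2}$.
By \eqref{eqn: alexander}, the two invariants agree on all framed links.

Finally, \eqref{eqn: unknots} with $V$ the lift of $\g_i$ determines $h_i$, so $t$ is unique.
\end{proof}

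\section{Chern--Simons theory and its level}
\label{sec: CS}

We now supply the filtered deformation and compute its parameter.

\begin{prp}
\label{prp: CS}
The observables of any BV quantization of Chern--Simons theory form a filtered deformation $\cA^\lambda$ of $\CE(\g)$.
Its parameter is $t=\hbar\lambda^{-1}+O(\hbar^2)$, and there is a quantization with $t=\hbar\lambda^{-1}$.
\end{prp}

Each of the next three subsections proves one of these assertions.

\subsection{The observables}

The classical BV theory has fields $a\in\Omega^*(\RR^3)\otimes\g[1]$ and action
\[
\frac12\int\lambda(a,da)+\frac16\int\lambda(a,[a,a]).
\]
A quantization is a family of effective interactions $I$, indexed by parametrices and deforming the classical interaction.
It must satisfy locality, the renormalization group flow $e^{I/\hbar}\mapsto e^{\hbar\partial_P}e^{I/\hbar}$, and the quantum master equation $(d+\hbar\Delta)e^{I/\hbar}=0$.
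We use three results.
\begin{itemize}
\item For semisimple $\g$, a quantization exists \cite[Chapter 5, \S14]{CosBook}.
\item A quantization has a prefactorization algebra $\Obs$ of observables, flat over $k$, with differential $d+\{I,-\}+\hbar\Delta$. Modulo $\hbar$ it is $U\mapsto\CE(\Omega^*(U)\otimes\g)$. This is the main construction of \cite{CG2}.
\item Locally constant prefactorization algebras on the disks in $\RR^3$ are the same as $\cE_3$-algebras \cite[Theorem 5.4.5.9]{LurHA}.
\end{itemize}

Give weight $2m+n$ to $\hbar^m$ times a polynomial of degree $n$ in the fields.
This makes $\Obs$ a prefactorization algebra of nonnegative complete filtered complexes.
The operators $\hbar\Delta$ and $\hbar\partial_P$ preserve weight, while $I$ has weight at least $3$ modulo constants.
So $\gr\Obs$ is the prefactorization algebra of the free theory, with differential $d+\hbar\Delta$.

Restriction to constant fields gives a map of prefactorization algebras $\Obs/\hbar\to\CE(\g)$.
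On disks it is a filtered equivalence, by the Poincar\'e lemma.
Hence $\Obs$ is locally constant modulo $\hbar$, and therefore locally constant.
The resulting $\cE_3$-algebra $A=\cA^\lambda$ is a filtered deformation of $\CE(\g)$.

\subsection{The leading term of the parameter}
\label{sec: level}

We compute $\langle u_3\rangle-\langle u_1\rangle$ modulo $\hbar^2$ and compare with \eqref{eqn: unknots}.
Each sign $\pm$ below is independent of $\g$, $\lambda$, the quantization, and the representation.

Since $\gr^0A=\CC$, the weight one part of factorization homology is ordinary homology:
\[
\gr^1\int_UA\simeq C_*(U)\otimes\g^*[-1].
\]
Put $H=\int_NA$.
For $x\in\g^*$, let $\ell_x\in H^0(\gr^1H)$ be the core circle tensored with $x$.
Let $\ell_x\ell_y\in H^0(\gr^2H)$ be the image of $\ell_x\otimes\ell_y$ under the inclusion of two parallel tubes in~$N$.

\begin{lmm}
\label{lmm: linking}
We have $(u_n)_*(\ell_x\ell_y)=\pm n\hbar\,\lambda^{-1}(x,y)$ in $H^0(\gr^2A)$.
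\end{lmm}

\begin{proof}
This is the usual linking number computation in the free theory; compare \cite[\S4.5]{CG1}.
The unknot $u_n$ carries the two tubes to solid tori whose cores $Z_1$ and $Z_2$ have linking number $n$.
Since $\int_UA$ is a colimit over disjoint unions of disks in $U$, there is a map $\int_UA\to\Obs(U)$ compatible with products.
In weight one it is the comparison of chains with currents.
It thus sends the two classes to the linear observables $O_{Z_1,x}$ and $O_{Z_2,y}$, where $O_{Z,x}(a)=\int_Zx(a)$.

For a small parametrix, the factorization product of these observables is their symmetric product.
The kernel of $\Delta$ is $\lambda^{-1}$ times a closed form that is dual to the diagonal and supported near it.
If $S$ is a surface bounding $Z_1$, it follows that
\[
(d+\hbar\Delta)(O_{S,x}O_{Z_2,y})=\pm O_{Z_1,x}O_{Z_2,y}\pm\hbar\,\lambda^{-1}(x,y)\,(S\cdot Z_2).
\]
Since $S\cdot Z_2=n$, the lemma follows.
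\end{proof}

Let $\{e_a\}$ be a basis of $\g$ with dual basis $\{x^a\}$.
For a representation $\rho\colon\g\to\End(V)$, put $\kappa_V(e,e')=\tr_V(\rho(e)\rho(e'))$.

\begin{lmm}
\label{lmm: character}
If $M\in\cC_A$ lifts $P_V$, then for some $\gamma\in\CC$,
\[
\tr(M)=\dim V+\gamma\hbar\pm\frac12\sum_{a,b}\kappa_V(e_a,e_b)\,\ell_{x^a}\ell_{x^b}
\qquad\text{in }H^0(H/F^3H).
\]
\end{lmm}

\begin{proof}
The kernel of reduction modulo $\hbar$ on $H^0(H/F^3H)$ is the image of $\hbar\,\gr^0H=\CC\hbar$.
So we may compute in $H/\hbar$, which is the normalized Hochschild complex of the commutative algebra $A_0$.
There $\ell_x=\pm1[x]$, and the product of parallel tubes is the shuffle product.
Thus $\ell_x\ell_y=\pm(1[x|y]+1[y|x])$.

The module $P_V$ is $A_0\otimes V$ with differential twisted by the matrix $\alpha=\sum x^a\rho(e_a)$.
Choose a basis $\{v_i\}$ of $V$ with dual basis $\{v^i\}$.
In the two-sided bar complex for $P_V^\vee\otimes_{A_0}P_V$, the coevaluation is
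\[
\eta=\sum_{n\ge0}\pm\sum_{i_0,\dots,i_n}v^{i_0}[\alpha_{i_0i_1}|\cdots|\alpha_{i_{n-1}i_n}]v_{i_n}.
\]
Indeed, this element is closed by the Maurer--Cartan equation for $\alpha$, and it maps to $\id_{P_V}$.
Applying $\epsilon$ gives the familiar formula $\tr(P_V)=\sum_n\pm\tr_V\bigl(1[\alpha|\cdots|\alpha]\bigr)$; compare \cite{Shk}.
The $n$th term has weight $n$.
The term $n=0$ is $\dim V$, and the term $n=1$ vanishes because $\g=[\g,\g]$.
The term $n=2$ is $\pm\sum\kappa_V(e_a,e_b)\,1[x^a|x^b]$, as claimed.
\end{proof}

Both $(u_1)_*$ and $(u_3)_*$ are $k$-linear and unital, and $k/\hbar^2$ injects into $H^0(A/F^3A)$.
For irreducible $V$, the two lemmas therefore give
\[
\langle u_3\rangle-\langle u_1\rangle\equiv\pm\hbar\,\kappa_V(\lambda^{-1})\pmod{\hbar^2}.
\]
On the other hand, \eqref{eqn: unknots} gives
\[
\langle u_3\rangle-\langle u_1\rangle=(\theta_V^3-\theta_V)\dim_qV\equiv C_V(t)\dim V=\kappa_V(t)\pmod{\hbar^2}.
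\]
Letting $V$ run over the $\g_i$, we find $t\equiv\pm\hbar\lambda^{-1}$ modulo $\hbar^2$.
The sign is universal, and it reverses with the orientation used to integrate the action.
We use the orientation for which it is positive.

\subsection{Normalizing the parameter}

Suppose first that $\g$ is simple, so that $t=f(\hbar)\lambda^{-1}$ with $f=\hbar+O(\hbar^2)$.
Let $\varphi$ be the inverse of $f$ under composition, and let $s=(\varphi(\hbar)/\hbar)^{1/2}\in1+\hbar k$.
The substitution
\[
O(a;\hbar)\longmapsto O(sa;\varphi(\hbar))
\]
is a filtered ring automorphism that is the identity modulo $\hbar$.
It preserves locality and supports.
It commutes with $d$, and it commutes with $\hbar\Delta$ and $\hbar\partial_P$ because $\hbar s^2=\varphi(\hbar)$.
Applied to $e^{I/\hbar}$, it therefore produces another quantization of the same classical theory.
The new observables are the old ones with scalars changed along $\hbar\mapsto\varphi(\hbar)$.
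So the new parameter is $f(\varphi(\hbar))\lambda^{-1}=\hbar\lambda^{-1}$.

For semisimple $\g$, the simple factors are orthogonal for $\lambda$.
Normalize a quantization for each factor, with observables $A_i$, and add the interactions.
This gives a quantization for $\g$, with maps of $\cE_3$-algebras $A_i\to A$.
Extension of scalars carries the lift of $\g_i$ over $A_i$ to its lift over $A$, and it preserves $\langle u_1\rangle$ and $\langle u_3\rangle$.
By \eqref{eqn: unknots}, $A_i$ and $A$ have the same parameter $h_i$.
Hence $t=\hbar\lambda^{-1}$, which completes the proof of Proposition~\ref{prp: CS}.

\begin{proof}[Proof of Theorem~\ref{thm: central}]
Proposition~\ref{prp: CS} gives (1) and the assertions about $t$ in (2).
Proposition~\ref{prp: modules} and Theorem~\ref{thm: algebraic}, applied to $\cA^\lambda$, give the embedding in (2).
Part (3) is Theorem~\ref{thm: algebraic} with every component labeled by~$V$.
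\end{proof}

\end{document}
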